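\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Products of sets of density one]{Second-order bounds for products of sets of density one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $\CA,\CB\subseteq\N$ each miss $O(x/(\log x)^a)$ integers up to $x$, where $0<a<1$. We show that, in the worst case, the product set $\CA\cdot\CB$ misses $x(\log x)^{-\delta(a)}e^{-E(x)}$ integers up to $x$, where $E(x)\asymp(\log\log x)^{1/3}$ and $\delta(a)$ is given by a linear integral equation. We also treat slower and faster rates of decay, and for sufficiently slow rates we obtain an asymptotically sharp bound. This refines a theorem of Bettin, Koukoulopoulos and Sanna.
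\end{abstract}

\maketitle

\section{Introduction}

For $\CA,\CB\subseteq\N$, write $\CA\cdot\CB:=\{dm:d\in\CA,\,m\in\CB\}$ and $\CA^2:=\CA\cdot\CA$, and put
\[
R_x(\CA):=\frac{\#\{n\le x:n\notin\CA\}}{x}.
\]
Thus $\CA$ has natural density $1$ exactly when $R_x(\CA)\to0$.

Product sets of dense sets can be sparse. The standard example is Erd\H os's multiplication table $\{1,\dots,n\}^2$, which by a theorem of Ford~\cite{Ford} has $\asymp n^2(\log n)^{-0.086\dots}(\log\log n)^{-3/2}$ elements. Infinite sets behave differently. Answering a question of Hegyv\'ari, Hennecart and Pach~\cite{HHP}, Bettin, Koukoulopoulos and Sanna~\cite{BKS} proved that $\CA\cdot\CB$ has density $1$ whenever $\CA$ and $\CB$ do. They noted that if
\begin{equation}\label{hyp}
R_x(\CA),\,R_x(\CB)\ll(\log x)^{-a}
\end{equation}
with $0<a<1$, then $R_x(\CA\cdot\CB)\le(\log x)^{-a^2/(1+a)+o(1)}$, and they asked for the best exponent. Bettin, Bordignon and Fazzari~\cite{BBF} call this exponent $\psi(a)$. They observed that $\psi(a)\le a$, and proved that $\psi(a)<a$ for $a\le0.11717$ and that $\psi(a)\le(6.517\ldots+o(1))a^2$ as $a\to0$.

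We address two questions that go beyond the value of the exponent.

\begin{que}\label{q1}
Under \eqref{hyp}, how large can $(\log x)^{\psi(a)}R_x(\CA\cdot\CB)$ be? Is the answer a power of $\log\log x$, as for the multiplication table?
\end{que}

\begin{que}\label{q2}
What is the best bound for $R_x(\CA\cdot\CB)$ when $R_x(\CA)$ and $R_x(\CB)$ decay at other rates?
\end{que}

To answer Question~\ref{q1} we need some notation. Let $Q(\lambda)=\lambda\log\lambda-\lambda+1$, with $Q(0)=1$. Fix $a\in(0,1)$, define $\lambda_0\in(0,1)$ by $Q(\lambda_0)=a$, and set
\begin{equation}\label{phi}
\phi(\theta,\lambda)=\min_{\substack{\mu,\nu\ge0\\ \mu+\nu=\lambda}}\big\{\theta(Q(\mu)-a)+Q(\nu)-Q(\lambda)\big\}\qquad(\theta>0,\ \lambda_0\le\lambda\le1).
\end{equation}
For $\lambda_0<l\le1$, let $\Theta(l)$ be the positive zero of $\phi(\cdot,l)$. With subscripts denoting partial derivatives, let $w$ solve the Volterra equation
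\begin{equation}\label{volterra}
w(l)=k(l,\lambda_0)+\int_{\lambda_0}^lk(l,\lambda)w(\lambda)\,d\lambda,\qquad
k(l,\lambda)=\frac{\phi_\lambda(\Theta(l),l)\,\phi_{\theta\theta}(\Theta(l),\lambda)}{\phi_\theta(\Theta(l),l)^2},
\end{equation}
and put $v(l)=1+\int_{\lambda_0}^lw$. Let $\Lambda$ be equal to $\lambda_0$ on $[0,1]$, to the inverse function of $v$ on $[1,v(1)]$, and to $1$ on $[v(1),\infty)$. Finally, define $\tau$ and $\delta=\delta(a)$ by
\begin{equation}\label{delta}
\int_0^\tau\big(a-Q(\Lambda(t))\big)\,dt=1-a,\qquad \delta=a-\frac{1-a}{\tau}.
\end{equation}
These definitions are justified in Lemma~\ref{lem:profile}.

\begin{thm}\label{thm:upper}
Let $0<a<1$. There is $c=c(a)>0$ such that, if $\CA$ and $\CB$ satisfy \eqref{hyp}, then for all large $x$
\[
R_x(\CA\cdot\CB)\le(\log x)^{-\delta(a)}\exp\big(-c(\log\log x)^{1/3}\big).
\]
\end{thm}

This is best possible, apart from the value of $c$.

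\begin{thm}\label{thm:lower}
Let $0<a<1$. There are $C=C(a)$ and $\CA\subseteq\N$ with $R_x(\CA)\ll(\log x)^{-a}$ such that for all large $x$
\[
R_x(\CA^2)\ge(\log x)^{-\delta(a)}\exp\big(-C(\log\log x)^{1/3}\big).
\]
\end{thm}

So the factor in Question~\ref{q1} is smaller than every power of $\log\log x$. Keeping only the leading term, and using Lemma~\ref{lem:profile}(c), we also get the answer to the question in \cite{BKS}.

\begin{cor*}
For $0<a<1$ we have $\psi(a)=\delta(a)$. In particular $a^2<\psi(a)<a$, and $\psi(a)\sim a^2$ as $a\to0$.
\end{cor*}

The argument of \cite{BKS} tests one factorization of each integer, into its smooth and rough parts. We test a two-parameter family of random factorizations. On the $\log\log$ scale, the prime factors of an integer resemble a Poisson process of length $T\approx\log\log x$. We show that, for integers outside $\CA\cdot\CB$, a certain log-likelihood of this process must stay on one side of a curved barrier. For a random walk, such a constraint is known to produce a correction of order $T^{1/3}$ in the exponent; see Ott and Velenik~\cite{OV}. The main work is to show that no choice of $\CA$ and $\CB$ avoids this correction. For Theorem~\ref{thm:lower} we delete integers with too few prime factors, as in \cite{BKS,BBF}, but we count these factors with weights adapted to the barrier.

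\medskip

Our next two results concern Question~\ref{q2}.

\begin{thm}\label{thm:slow}
Let $F:[0,\infty)\to[0,\infty)$ be increasing, concave and unbounded, with $F(t)=o(t)$ as $t\to\infty$. Put $\eps(x)=e^{-F(\log\log x)}$ and $\eps^*(x)=\eps(e^{1/\eps(x)})$. If $R_x(\CA),R_x(\CB)\le(1+o(1))\eps(x)$, then
\[
R_x(\CA\cdot\CB)\le\eps^*(x)^{1+o(1)}.
\]
If also $F(t)\ll t^\kappa$ for large $t$ and some $\kappa<1/3$, then
\[
R_x(\CA\cdot\CB)\le(1+o(1))\,\eps^*(x).
\]
In both statements, equality holds for some $\CA=\CB$ satisfying the hypothesis.
\end{thm}

For instance, the rate $(\log\log x)^{-b}$ leads to the sharp bound $(1+o(1))(b\log\log\log x)^{-b}$. Fast rates are much easier.

\begin{thm}\label{thm:fast}
Assume \eqref{hyp}. Then $R_x(\CA\cdot\CB)\ll(\log\log x)^2/\log x$ if $a=1$, and $R_x(\CA\cdot\CB)\ll1/\log x$ if $a>1$. Both orders of magnitude are attained.
\end{thm}

\begin{rmk}
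We do not know whether the constants $c$ and $C$ in Theorems~\ref{thm:upper} and~\ref{thm:lower} can be taken arbitrarily close to each other.
\end{rmk}

\section{Preliminaries}

\subsection*{Notation}
The letter $p$ denotes a prime. An integer is $y$-smooth if all its prime factors are $\le y$, and $y$-rough if they are all $>y$. We write $L=\log\log x$ and, for $y\ge1$,
\[
t_y=-\sum_{p\le y}\log(1-1/p),
\]
so that $t_y=\log\log y+\gamma+o(1)$ by Mertens' theorem. We let $\Omega(n)$ count the prime factors of $n$ with multiplicity, and $\Omega(n;s)$ those with $t_p\le s$. Constants may depend on $a$, or on $F$. Those in estimates involving $\CA$ and $\CB$ may also depend on these sets.

\subsection*{Arithmetic estimates}

\begin{lem}\label{lem:arith}
\textup{(a)} If $y\ge2$ and $\log x/\log y\to\infty$, there are $\sim xe^{-t_y}$ $y$-rough integers up to $x$.

\textup{(b)} If $g$ is completely multiplicative and $0\le g(p)\le3/2$, then
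\[
\sum_{n\le x}g(n)\ll x\exp\Big(\sum_{p\le x}\frac{g(p)-1}p\Big).
\]

\textup{(c)} For $y\ge10$ and $u\ge0$, the sum of $1/m$ over $y$-smooth $m>y^u$ is $\ll e^{-u}\log y$.
\end{lem}

\begin{proof}
Part (a) is a case of the fundamental lemma of the sieve \cite[Theorem 18.11]{Kou}, and (b) follows from \cite[Theorem 01]{HT}. By Rankin's trick, the sum in (c) is at most $e^{-u}\prod_{p\le y}(1-p^{-1+1/\log y})^{-1}\ll e^{-u}\log y$.
\end{proof}

\subsection*{The extremal profile}
The minimum in \eqref{phi} is attained at the pair $\mu=\mu(\theta,\lambda)$, $\nu=\nu(\theta,\lambda)$ determined by
\[
\mu+\nu=\lambda,\qquad \nu=\mu^\theta .
\]
Both are smooth functions that increase with $\lambda$. Also $\partial_\theta\log\mu=\nu|\log\mu|/(\mu+\theta\nu)>0$, and $\mu\to0$ uniformly in $\lambda$ as $\theta\to0$. Direct computation gives
\begin{equation}\label{phiformula}
\phi=\lambda\log(\nu/\lambda)+\theta(1-\mu-a)+\mu
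\end{equation}
and
\[
\phi_\theta=Q(\mu)-a,\qquad \phi_\lambda=\log(\nu/\lambda)<0,\qquad \phi_{\theta\theta}=-\frac{\mu\nu\log^2\mu}{\mu+\theta\nu}<0 .
\]
Taking $\nu=0$ in \eqref{phi} shows that
\begin{equation}\label{phiupper}
\phi(\theta,\lambda)\le\theta(Q(\lambda)-a)+1.
\end{equation}

\begin{lem}\label{lem:profile}
The objects $\Theta,w,\Lambda,\tau$ are well defined. The function $w$ is continuous on $[\lambda_0,1]$ and positive on $(\lambda_0,1]$, and $\tau>1$. Moreover, with $J(\theta,u)=\int_0^u\phi(\theta,\Lambda(t))\,dt$:

\textup{(a)} $J(\Theta(\Lambda(u)),u)=1-a$ for all $u>1$;

\textup{(b)} $J(\theta,u)\le1-a$ for all $\theta>0$ and $1\le u\le v(1)$;

\textup{(c)} $a^2<\delta<a$, and $\delta\sim a^2$ as $a\to0$.
\end{lem}

\begin{proof}
The function $\phi(\cdot,l)$ is strictly concave, with value $0$ and slope $1-a$ at $0^+$. If $l>\lambda_0$, it tends to $-\infty$ by \eqref{phiupper}. It therefore has a unique positive zero $\Theta(l)$, at which $\phi_\theta<0$, and $\Theta'=-\phi_\lambda/\phi_\theta<0$. On the other hand, $\phi(\cdot,\lambda_0)$ increases from $0$ to $1-a$, because $Q(\mu)>a$ and $\nu\le\lambda_0^\theta$. Hence $\Theta(l)\to\infty$ as $l\downarrow\lambda_0$.

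In this limit, uniformly for $\lambda_0\le\lambda\le l$, we have
\[
\phi_\lambda(\Theta,l)\ll\Theta,\qquad \phi_{\theta\theta}(\Theta,\lambda)\ll l^\Theta,\qquad \Theta\,\phi_\theta(\Theta,l)=Q(l)-Q(\nu)\to a-1 .
\]
Thus $k(l,\lambda)\ll\Theta^3l^\Theta\to0$. So $k$ extends continuously to $\lambda_0\le\lambda\le l\le1$, and it is positive for $l>\lambda_0$. The Neumann series now gives a unique continuous solution of \eqref{volterra}, positive for $l>\lambda_0$. Hence $\Lambda$ is continuous and non-decreasing, and $\Lambda(t)>\lambda_0$ exactly when $t>1$. It follows that \eqref{delta} defines a unique $\tau>1$.

We have
\[
J(\theta,v(l))=\phi(\theta,\lambda_0)+\int_{\lambda_0}^l\phi(\theta,\lambda)w(\lambda)\,d\lambda .
\]
Equation \eqref{volterra} says precisely that $J_\theta(\Theta(l),v(l))$ has derivative zero in $l$. This quantity tends to $0$ as $l\downarrow\lambda_0$, since $|\phi_\theta|\le1$ and $\phi_\theta(\Theta(l),\lambda_0)\to0$. Therefore
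\begin{equation}\label{critical}
J_\theta(\Theta(l),v(l))=0\qquad(\lambda_0<l\le1).
\end{equation}
As $\phi(\Theta(l),l)=0$, it follows that $J(\Theta(l),v(l))$ is constant too. Letting $l\downarrow\lambda_0$, and using $0\le\phi(\Theta(l),\lambda)\le1-a$ for $\lambda\le l$, we find that the constant is $1-a$. This proves (a) for $u\le v(1)$. For larger $u$ the additional integrand is $\phi(\Theta(1),1)=0$. Part (b) follows from (a), \eqref{critical} and concavity in $\theta$, the case $u=1$ having been noted already.

By \eqref{delta} we have $1-a<a(\tau-1)$, so $\tau>1/a$ and $a^2<\delta<a$. Also $\delta=\tau^{-1}\int_0^\tau Q(\Lambda)\le a^2v(1)$. Take $\theta=\Theta(1)$ and $\lambda=\Lambda(t)$. By \eqref{critical}, the mean of $Q(\mu)$ over $0\le t\le v(1)$ is $a$. By Jensen's inequality the mean of $\mu$ is at least $\lambda_0$, so that of $\nu$ is at most $1-\lambda_0$. Part (a) and Jensen's inequality then give $1-a\ge v(1)(Q(1-\lambda_0)-a)$. Hence $v(1)\to1$ as $a\to0$, and (c) follows.
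\end{proof}

We shall use the rescaled profile $\lambda_T(t)=\Lambda(\tau t/T)$ on $[0,T]$. It equals $\lambda_0$ on $[0,T/\tau]$, and
\begin{equation}\label{scaled}
\int_0^TQ(\lambda_T)=\delta T,\qquad (1-a)T/\tau=(a-\delta)T.
\end{equation}

\begin{lem}\label{lem:K}
For $\theta>0$ and $\lambda_0\le\lambda<1$, let $K(\theta,\lambda)=\log\nu/\log\lambda$. Then $K>\max\{1,\theta\}$ and $\partial_\lambda K>0$. For fixed $\theta_0>0$ we have, uniformly in $\lambda$ and in $\theta\ge\theta_0$,
\[
K-1\gg\theta,\qquad K\ll\frac{\theta}{1-\lambda},\qquad \partial_\theta\log\mu\ll1 .
\]
\end{lem}

\begin{proof}
We have $\lambda^{K-1}+\lambda^{K/\theta-1}=1$. Both exponents must be positive, and implicit differentiation gives $\partial_\lambda K>0$. The bound $K-1\gg\theta$ is clear for $\theta\ge2$. For $\theta_0\le\theta\le2$ it follows from $K\ge K(\theta,\lambda_0)>1$ and compactness. Finally, $\mu\ge\mu(\theta_0,\lambda_0)$, while $K=\theta\log\mu/\log\lambda$ and $\partial_\theta\log\mu\le|\log\mu|/\theta$.
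\end{proof}

\subsection*{Poisson processes}
Under $\PP$, let $N$ be a Poisson process of intensity $1$ on $(0,\infty)$, viewed as a random set, and let $N_s=N\cap[0,s]$. For a bounded positive function $\rho$ on $[0,s]$ and a finite set $D\subset[0,s]$, put
\[
\ell_\rho(D)=\sum_{t\in D}\log\rho(t)+\int_0^s(1-\rho(t))\,dt.
\]
The Poisson process of intensity $\rho$ on $[0,s]$ has density $e^{\ell_\rho}$ with respect to the law of $N_s$.

We use a standard representation of random smooth numbers (see, for example, \cite{Arr}). Divide each interval $(t_{p-1},t_p]$ into subintervals of lengths $1/(jp^j)$, $j\ge1$, and give the points of the $j$th one the label $p^j$. Let $\nn(D)$ be the product of the labels of the points of $D$. For $p\le y$, the exponents of $p$ in $\nn(N_{t_y})$ are independent, with generating functions $\exp\sum_j(z^j-1)/(jp^j)=(1-1/p)/(1-z/p)$. Hence
\begin{equation}\label{model}
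\PP\big(\nn(N_{t_y})=m\big)=e^{-t_y}/m\qquad\text{for every $y$-smooth $m$.}
\end{equation}

Write $\PP_\lambda$ for the law under which $N$ has intensity $\lambda$ on $[0,T]$. The following small deviation estimates, of the kind studied by Mogul'ski\u{\i}~\cite{Mog}, are the source of the exponent $1/3$.

\begin{lem}\label{lem:fluct}
Let $T$ be large and let $\lambda:[0,T]\to[0,1]$ be measurable.

\textup{(a)} With $\PP_\lambda$-probability at least $e^{-O(T^{1/3})}$, we have $|\#N_t-\int_0^t\lambda|\le T^{1/3}$ for all $t\le T$.

\textup{(b)} Fix $\eta>0$. Suppose that $\lambda\ge\eta$, and that $\lambda\le1-\eta$ on an interval of length at least $\eta T$. Let $I$ be the set of integers in this interval, and put
\begin{equation}\label{V}
V_s=\sum_{t\in N_s}\log\lambda(t)-\int_0^s\lambda\log\lambda .
\end{equation}
Then $\PP_\lambda\big(\sum_{j\in I}|V_j|\le c_1T^{4/3}\big)\le e^{-2c_1T^{1/3}}$ for some $c_1=c_1(\eta)>0$.
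\end{lem}

\begin{proof}
(a) By a time change we may assume that $\lambda=1$. Let $W=T^{1/3}$ and cover $[0,T]$ by $\lceil W\rceil$ blocks of length $W^2$. By Donsker's theorem, with probability $\gg1$ the centred process moves by at most $W/2$ during a given block, and its total increment there has a prescribed sign. We always prescribe the sign pointing towards $0$. The process then lies in $[-W/2,W/2]$ at the ends of the blocks, and in $[-W,W]$ throughout.

(b) Let $h=\lfloor T^{2/3}\rfloor$. If $j,j+h\in I$, then $V_{j+h}-V_j$ is a centred compound Poisson variable with bounded jumps and variance $\asymp h$. By the central limit theorem, its absolute value is $\gg\sqrt h$ with probability at least $1/2$. Each residue class modulo $h$ provides $\gg T^{1/3}$ independent increments of this kind. By Chernoff's bound, outside an event of probability at most $he^{-c'T^{1/3}}$ with $c'>0$, at least a quarter of the increments in every class are this large. In that case $\sum_{j\in I}|V_j|\gg hT^{1/3}\sqrt h\gg T^{4/3}$.
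\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

We first prove the corresponding statement for the Poisson process.

\begin{prop}\label{prop}
There is $c_2=c_2(a)>0$ such that the following holds when $T$ is large in terms of $a$. Let $\CG$ be a measurable family of finite subsets of $[0,T]$, and let $f$ be a measurable function from the finite subsets of $[0,T]$ to $[0,1]$. Assume that
\begin{align}
\PP(N_s\notin\CG)&\le T^2e^{-as}\qquad(T/\tau\le s\le T),\label{h1}\\
\EE f(D\cup N_T)&\le e^{-aT}\qquad\quad(D\in\CG).\label{h2}
\end{align}
Then $\EE f(N_T)\le\exp(-\delta T-c_2T^{1/3})$.
\end{prop}

\begin{proof}
Write $\sigma=\EE f(N_T)=e^{-\delta T-\Gamma}$. We may assume that $\Gamma\le T^{1/3}$, so that $\sigma\ge e^{-T}$. Put
\[
r=10\log T,\qquad Y=\max\{\Gamma,0\}+T^{1/4}r.
\]
It suffices to show that $Y\gg T^{1/3}$.

Let $\lambda=\lambda_T$, and let $\CS$ be the set of integers $s\in[T/\tau,T]$ with $\lambda(s)\le1-T^{-1/4}$. For $s\in\CS$ and $\theta>0$, Lemma~\ref{lem:profile}(b), \eqref{scaled} and \eqref{phiupper} give
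\begin{equation}\label{gap}
X(\theta,s):=(a-\delta)T-\int_0^s\phi(\theta,\lambda(t))\,dt\ge\max\Big\{0,\ \theta\int_0^s(a-Q(\lambda))-T\Big\}.
\end{equation}

\smallskip
\emph{Step 1: change of measure.}
Let $\PP_f$ be the probability measure with density $f(N_T)/\sigma$ with respect to $\PP$. We say that a statement holds \emph{typically} if its $\PP_f$-probability is $1-o(1)$ as $T\to\infty$. All such statements will be uniform in $f$ and $\CG$.

Under $\PP_f$, the law of $N_s$ has density $Z_s=\EE[f(N_T)\mid N_s]/\sigma\le1/\sigma$ with respect to its law under $\PP$. With respect to its law under $\PP_\lambda$, the density is $e^{H_s}$, where $H_s=\log Z_s-\ell_\lambda(N_s)$. With $V_s$ as in \eqref{V}, set
\[
\Delta_s:=\log Z_s-\int_0^sQ(\lambda)=V_s+H_s .
\]
We have $H_0=0$ and $\EE_fe^{H_j-H_s}\le\EE_\lambda e^{H_j}=1$ for $j\le s$. By Markov's inequality, typically
\begin{equation}\label{Hmono}
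-r\le H_j\le H_s+r\qquad\text{for all integers }0\le j\le s\le T.
\end{equation}

\smallskip
\emph{Step 2: random factorizations.}
Attach to the points $t\in N$ independent marks $U_t$, uniform in $[0,1]$ under each of our measures. Let $\theta_0>0$ be a small constant, chosen in Step 3, and let $\theta$ run over the grid $\{\theta_0+j/T:0\le j\le T^3\}$. For $s\in\CS$ and $t\le s$, write $\mu(t)=\mu(\theta,\lambda(t))$ and $\nu(t)=\nu(\theta,\lambda(t))$, and put
\[
D=D_{s,\theta}=\{t\in N_s:U_t\le\mu(t)/\lambda(t)\},\qquad M=N_s\setminus D .
\]
The set $D$ increases with $\theta$. For $\theta>\theta_0$, let $D^-$ and $\mu^-$ correspond to the preceding grid point.

Under $\PP_\lambda$, the set $D$ is a Poisson process of intensity $\mu$. Define $G=G(D)$ by $e^G=\EE_\lambda[e^{H_s}\mid D]$. Then the $\PP_f$-law of $D$ has density $e^{\ell_\mu(D)+G}$ with respect to the unit Poisson process on $[0,s]$. We claim that typically, for all $s\in\CS$ and all $\theta$ in the grid,
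\begin{gather}
-r\le G\le H_s+r,\label{e1}\\
N_s\notin\CG\ \Longrightarrow\ \log Z_s\ge as-r,\label{e2}\\
D^-\notin\CG\ \Longrightarrow\ \ell_\mu(D)+G\ge as-r,\label{e3}\\
D\in\CG\ \Longrightarrow\ \ell_\nu(M)-\ell_\lambda(N_s)-G\ge(a-\delta)T-\Gamma-r.\label{e4}
\end{gather}
There are $O(T^4)$ pairs $(s,\theta)$, so it is enough to show that each statement fails with probability $O(T^2e^{-r})$. In each case we apply Markov's inequality to a suitable expectation.

For \eqref{e1}, use $\EE_fe^{-G}\le1$ and $\EE_fe^{G-H_s}\le1$. For \eqref{e2}, use $\EE_f[1_{N_s\notin\CG}/Z_s]\le T^2e^{-as}$, which follows from \eqref{h1}.

Given $N$ and $D$, the set $D^-$ is obtained by keeping each $t\in D$ independently with probability $\rho(t)=\mu^-(t)/\mu(t)$. By Lemma~\ref{lem:K} we have $0\le1-\rho\ll1/T$, so $e^{\ell_\rho}\ll1$. The same thinning turns a unit Poisson process into one of intensity $\rho$. Hence
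\[
\EE_f\big[1_{D^-\notin\CG}\,e^{-\ell_\mu(D)-G}\big]\le\EE\big[1_{N_s\notin\CG}\,e^{\ell_\rho(N_s)}\big]\ll T^2e^{-as},
\]
which gives \eqref{e3}.

Under $\PP$, the sets $D$, $M$ and $N_T\setminus N_s$ are independent Poisson processes of intensities $\mu/\lambda$, $\nu/\lambda$ and $1$. So, with respect to a pair $(D',N')$ of independent unit Poisson processes on $[0,s]$ and $[0,T]$, the $\PP_f$-law of $(D,N_T\setminus D)$ has density
\[
\sigma^{-1}f(N_T)\exp\big(\ell_\mu(D)+\ell_\nu(M)-\ell_\lambda(N_s)\big).
\]
Since $e^{\ell_\mu+G}$ is a probability density, \eqref{h2} yields
\[
\EE_f\big[1_{D\in\CG}\,e^{G+\ell_\lambda(N_s)-\ell_\nu(M)}\big]
=\sigma^{-1}\EE\big[1_{D'\in\CG}\,e^{\ell_\mu(D')+G(D')}f(D'\cup N')\big]\le\sigma^{-1}e^{-aT}.
\]
This gives \eqref{e4}.

\smallskip
\emph{Step 3: the ends of the grid.}
Here we use $\PP_f\le e^T\PP$. At the largest grid point we have $\nu/\lambda\le\lambda^{\theta-1}\le\exp(-T^{3/2})$. So typically $D=N_s$ there, for every $s\in\CS$.

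Next, let $\eta=(a-\delta)/(2+2|\log\lambda_0|)$. Choose $\beta\in(0,\eta)$ with $(e\beta/\eta)^\eta\le e^{-2}$, and fix $\theta_0$ so that $\mu(\theta_0,l)/l\le\beta$ for $\lambda_0\le l\le1$. For $\theta=\theta_0$, the variable $\#D$ is Poisson under $\PP$ with mean at most $\beta T$, so $\PP(\#D\ge\eta T)\le e^{-2T}$. Thus typically
\[
\ell_\nu(M)-\ell_\lambda(N_s)\le|\log\lambda_0|\,\#D+\int_0^s\mu\le(a-\delta)T/2 ,
\]
and \eqref{e4} shows that $D_{s,\theta_0}\notin\CG$ for every $s\in\CS$.

We need one more typical event. Fix $1<u_1<u_2<\min\{\tau,v(1)\}$. Let $I\subseteq\CS$ be the set of integers in $[u_1T/\tau,u_2T/\tau]$, and let $s_1=\max I$. Since $\lambda'=\tau/(Tw(\lambda))$ in this range,
\begin{equation}\label{curved}
1-\lambda(t)\gg1\quad\text{and}\quad\lambda'(t)\gg1/T\qquad(\min I-1\le t\le s_1).
\end{equation}
Let $c_1$ be given by Lemma~\ref{lem:fluct}(b). Then typically
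\begin{equation}\label{dichotomy}
H_{s_1}>c_1T^{1/3}\qquad\text{or}\qquad\sum_{j\in I}|V_j|>c_1T^{4/3},
\end{equation}
because the complementary event depends only on $N_{s_1}$ and has $\PP_f$-probability at most $e^{c_1T^{1/3}}e^{-2c_1T^{1/3}}$.

We now fix an outcome for which all the typical statements above hold. The rest of the proof is deterministic.

\smallskip
\emph{Step 4: an inequality at each scale.}
Let $s\in\CS$. If $N_s\notin\CG$, then \eqref{e2} gives
\begin{equation}\label{caseA}
\Delta_s\ge\int_0^s(a-Q(\lambda))-r .
\end{equation}
Suppose instead that $N_s\in\CG$. By Step 3, there is a grid point $\theta$ with $D^-\notin\CG$ and $D\in\CG$. Put $K(t)=K(\theta,\lambda(t))$ and $\theta^+=\max\{1,\theta\}$. From $\theta\log\mu=\log\nu=K\log\lambda$ and \eqref{phiformula}, we get
\[
\theta(\ell_\mu(D)-as)+\ell_\nu(M)-\ell_\lambda(N_s)=\int_0^s\phi(\theta,\lambda(t))\,dt+\int_0^s(K(t)-1)\,dV_t .
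\]
Add $\theta$ times \eqref{e3} to \eqref{e4}. Since $(\theta-1)G\le(\theta^+-1)H_s+O(\theta r)$ by \eqref{e1}, we obtain
\begin{equation}\label{linear}
X(\theta,s)\le\int_0^s(K(t)-1)\,dV_t+(\theta^+-1)H_s+\Gamma+O(\theta r).
\end{equation}
By Lemma~\ref{lem:K}, the function $K(t)$ is continuous and non-decreasing, and $K(s)\ll\theta T^{1/4}$. Moreover,
\[
\int_0^s(K(t)-1)\,dV_t=(K(0)-1)(\Delta_s-H_s)+\int_0^s(V_s-V_t)\,dK(t).
\]
The function $V$ jumps only downwards, and has slope at most $1$ between jumps. Together with \eqref{Hmono}, this gives
\[
V_s-V_t\le V_s-V_{\lceil t\rceil}+1\le\Delta_s-\Delta_{\lceil t\rceil}+r+1 .
\]
Inserting these facts in \eqref{linear}, we arrive at
\begin{equation}\label{caseB}
\begin{split}
X(\theta,s)+(K(0)-\theta^+)(H_s+r)+\int_0^s(\Delta_{\lceil t\rceil}-\Delta_s)\,dK(t)\qquad&\\
\le(K(0)-1)\Delta_s+O(\theta Y).&
\end{split}
\end{equation}
The first two terms on the left are non-negative. The measure $dK$ is carried by $(T/\tau,s]$, where $\lceil t\rceil\in\CS$.

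\smallskip
\emph{Step 5: two choices of $s$.}
First let $s$ minimize $\Delta_s$ over $\CS$. One of \eqref{caseA} and \eqref{caseB} holds, and in the latter the left side is now non-negative. As $K(0)-1\gg\theta$, both cases give
\begin{equation}\label{barrier}
\Delta_j\ge-O(Y)\qquad(j\in\CS).
\end{equation}

Next let $s$ minimize $\Delta_s$ over $\CS\cap[s_1,T]$, and let $s_2=\max\CS$. Since $w$ is bounded and $Q(l)\le(1-l)^2$,
\[
\int_{s_2}^TQ(\lambda)\le1+\frac T\tau\int_{1-T^{-1/4}}^1Q(l)w(l)\,dl\ll T^{1/4}.
\]
The bound $Z_{s_2}\le1/\sigma$ and \eqref{scaled} therefore give $\Delta_s\le\Delta_{s_2}\le\Gamma+O(T^{1/4})$. With \eqref{barrier}, this shows that $|\Delta_s|\ll Y\ll T^{1/3}$. As $\int_0^s(a-Q(\lambda))\gg T$, the inequality \eqref{caseA} is impossible, so \eqref{caseB} holds for some $\theta\ge\theta_0$.

The integrand in \eqref{caseB} is non-negative for $t>s_1$. For $T/\tau<t\le s_1$ it is at least $|\Delta_{\lceil t\rceil}|-O(Y)$, by \eqref{barrier}. Also $K(s_1)\ll\theta$, by \eqref{curved} and Lemma~\ref{lem:K}. Consequently
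\[
X(\theta,s)+(K(0)-\theta^+)(H_s+r)+\int_0^{s_1}|\Delta_{\lceil t\rceil}|\,dK(t)\ll\theta Y,
\]
and all three terms are non-negative. By \eqref{gap}, the bound for the first term forces $\theta\ll1$. So $\theta$ lies in a fixed compact subset of $(0,\infty)$. Lemma~\ref{lem:K} and \eqref{curved} now give $K(0)-\theta^+\gg1$, and $K'(t)\gg1/T$ for $\min I-1\le t\le s_1$. Hence
\[
H_s+r\ll Y\qquad\text{and}\qquad\sum_{j\in I}|\Delta_j|\ll TY.
\]
By \eqref{Hmono} we have $|H_j|\ll Y$ for $j\in I$, and so $\sum_{j\in I}|V_j|\ll TY$. Either alternative in \eqref{dichotomy} now implies that $Y\gg T^{1/3}$.
\end{proof}

We can now prove Theorem~\ref{thm:upper}. Let $x$ be large, and put $y=x^{1/L^2}$ and $T=t_y=L-2\log L+O(1)$. For $y$-smooth $m\le\sqrt x$, define
\[
f_0(m)=\frac{me^T}{2x}\,\#\{m'\le x/m:\ m'\text{ is $y$-rough},\ mm'\notin\CA\cdot\CB\},
\]
and let $f_0(m)=0$ for $m>\sqrt x$. Then $0\le f_0\le1$ by Lemma~\ref{lem:arith}(a). We take $f(D)=f_0(\nn(D))$ and $\CG=\{D:\nn(D)\in\CA\}$. Sorting the integers by their $y$-smooth part, and using \eqref{model} and Lemma~\ref{lem:arith}(c), we find that
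\begin{equation}\label{transfer}
R_x(\CA\cdot\CB)\le2\,\EE f(N_T)+O(e^{-L^2/2}\log y).
\end{equation}

Let $D\in\CG$ and $d=\nn(D)$. If $d>\sqrt x$, then \eqref{h2} is trivial. Otherwise, since $d\in\CA$,
\[
\EE f(D\cup N_T)=\sum_{m\ y\text{-smooth}}\frac{f_0(dm)}{me^T}\le\frac dx\,\#\{n\le x/d:dn\notin\CA\cdot\CB\}\le R_{x/d}(\CB).
\]
This is $O(e^{-aL})=o(e^{-aT})$, so \eqref{h2} holds.

Now let $T/\tau\le s\le T$, say $s\in(t_{p-1},t_p]$. Independently of $N_s$, the interval $(s,t_p]$ contains no point of $N$ with probability at least $1/2$. By \eqref{model}, Lemma~\ref{lem:arith}(c) and partial summation,
\[
\PP(N_s\notin\CG)\le2\,\PP(\nn(N_{t_p})\notin\CA)\ll\frac1{\log p}\sum_{m\le p^T,\ m\notin\CA}\frac1m+e^{-T}\ll Te^{-as}.
\]
So \eqref{h1} holds for large $x$. Proposition~\ref{prop} and \eqref{transfer} give the theorem with $c=c_2/2$.\qed

\begin{rmk}
The set $\CB$ was used for one $d$ at a time. The same bound therefore holds for $\bigcup_{d\in\CA}d\cdot\CB_d$, provided that $R_x(\CB_d)\ll(\log x)^{-a}$ uniformly in $d$.
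\end{rmk}

\section{Proof of Theorem~\ref{thm:lower}}

Given a non-decreasing $\rho:[0,s]\to(0,1]$, extend it by $1$ beyond $s$, and for $n\in\N$ put
\[
\ell_\rho(n)=\sum_{p^j\|n}j\log\rho(t_p)+\int_0^s(1-\rho).
\]
By monotonicity, $\sum_{p\le x}(1-\rho(t_p))/p=\int_0^{t_x}(1-\rho)+O(1)$. If $s\le t_x+2$, Lemma~\ref{lem:arith}(b) thus gives $\sum_{n\le x}e^{\ell_\rho(n)}\ll x$. So, uniformly in $\rho$ and $z$,
\begin{equation}\label{chernoff}
\#\{n\le x:\ell_\rho(n)\ge z\}\ll xe^{-z}.
\end{equation}

Call a pair of positive integers $(T,s)$ \emph{admissible} if $T/\tau<s\le T$. For such a pair, let $\theta=\Theta(\lambda_T(s))$ and define
\[
\mu_{T,s}(t)=\mu(\theta,\lambda_T(t))\quad(0\le t\le s),\qquad
\nu_{T,s}(t)=\begin{cases}\nu(\theta,\lambda_T(t))&(0\le t\le s),\\ \lambda_T(t)&(s<t\le T).\end{cases}
\]
Both functions are non-decreasing. Let $\CA$ be obtained from $\N$ by deleting every $n$ that satisfies one of the following conditions, where $j=\lceil t_n\rceil$:
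\begin{enumerate}
\item[(i)] $\Omega(n)\le\lambda_0j$;
\item[(ii)] $\ell_{\mu_{T,j}}(n)\ge aj+2\log T$ for some admissible $(T,j)$;
\item[(iii)] $\ell_{\nu_{T,s}}(n)\ge aT+2\log T$ for some admissible $(T,s)$ with $T\in\{j,j+1\}$.
\end{enumerate}
Condition (i) says that $\ell_\rho(n)\ge aj$ for the constant function $\rho=\lambda_0$ on $[0,j]$. For $\sqrt x<n\le x$ there are $O(1)$ possible values of $j$, all equal to $L+O(1)$. Summing \eqref{chernoff} over the relevant pairs, we get $R_x(\CA)\ll(\log x)^{-a}$.

Now let $x$ be large, and put $T=\lceil t_x\rceil$, $W=T^{1/3}$ and $\lambda=\lambda_T$. We claim that $n\notin\CA^2$ whenever
\begin{equation}\label{sparse}
x/2<n\le x\qquad\text{and}\qquad\Omega(n;t)\le\max\Big\{0,\int_0^t\lambda-W\Big\}\quad(0\le t\le T).
\end{equation}
Indeed, let $n=dm$ with $d\le m$, and put $s=\lceil t_d\rceil$. If $s\le T/\tau$, then $\Omega(d)\le\Omega(n;s)\le\lambda_0s$, so $d\notin\CA$.

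Otherwise $(T,s)$ is admissible. Let $\theta$, $\mu=\mu_{T,s}$ and $\nu=\nu_{T,s}$ be as above, and put $\xi(t)=\int_0^t\lambda-\Omega(n;t)$. Since $\theta\log\mu=\log\nu$ on $[0,s]$,
\[
\theta\ell_\mu(d)+\ell_\nu(m)=\int_0^s\big(\theta Q(\mu)+Q(\nu)\big)+\int_s^TQ(\lambda)-\int_0^T\log\nu(t)\,d\xi(t).
\]
By Lemma~\ref{lem:profile}(a) and \eqref{scaled}, the first two integrals add up to $\theta as+aT$. The function $-\log\nu$ is non-negative, non-increasing, left-continuous, and constant on $[0,T/\tau]$. Hence $-\log\nu(t)=\omega([t,T])$ for a positive measure $\omega$ on $[T/\tau,T]$. Its mass is $|\log\nu(0)|\ge\max\{1,\theta\}|\log\lambda_0|$, by Lemma~\ref{lem:K}. As $\xi\ge W$ on $[T/\tau,T]$, we have
\[
-\int_0^T\log\nu\,d\xi=\int\xi\,d\omega\ge\max\{1,\theta\}|\log\lambda_0|\,W\ge2(\theta+1)\log T.
\]
So either $\ell_\mu(d)\ge as+2\log T$ or $\ell_\nu(m)\ge aT+2\log T$. In the first case $d$ satisfies (ii). In the second $m$ satisfies (iii), because $m\ge\sqrt{x/2}$ implies $\lceil t_m\rceil\in\{T-1,T\}$. This proves the claim.

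It remains to count the integers in \eqref{sparse}. Let $y=x^{1/L^2}$ and $h=3W/\lambda_0$. Consider the event $\CE$ that
\[
N_h=\emptyset\qquad\text{and}\qquad\Big|\#N_t-\int_h^t\lambda\Big|\le W\quad(h\le t\le t_y).
\]
By Lemma~\ref{lem:fluct}(a), it has probability at least $e^{-O(W)}$ when the intensity on $[0,t_y]$ is $\lambda1_{(h,t_y]}$. As $\log\lambda$ is bounded and monotone, integration by parts shows that on $\CE$ the density of this law with respect to $\PP$ is
\[
\exp\Big(h+\int_h^{t_y}Q(\lambda)+O(W)\Big)\le e^{\delta T+O(W)}.
\]
Therefore $\PP(\CE)\ge e^{-\delta T-O(W)}$.

The probability that some point of $N$ beyond $h$ has a label which is not prime is $\ll\sum_{t_p>h}p^{-2}\ll e^{-L^2}$. The probability that $\nn(N_{t_y})>\sqrt x$ is $\ll e^{-L^2/2}$, by Lemma~\ref{lem:arith}(c). Remove these two negligible events from $\CE$, and let $\mathcal M$ be the set of values taken by $\nn(N_{t_y})$ on what is left. By \eqref{model},
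\[
\sum_{m\in\mathcal M}\frac1m\ge e^{t_y-\delta T-O(W)}.
\]
Each $m\in\mathcal M$ has $\Omega(m;t)=0$ for $t\le h$, and $\Omega(m;t)\le\int_0^t\lambda-2W$ for $h\le t\le T$. So $mp$ satisfies \eqref{sparse} for every prime $p\in(x/(2m),x/m]$. These products are distinct, because $p>y$. We conclude that
\[
R_x(\CA^2)\gg\frac1{\log x}\sum_{m\in\mathcal M}\frac1m\ge\exp\big(-\delta L-O(L^{1/3})\big),
\]
which is the required bound.\qed

\section{Proof of Theorem~\ref{thm:slow}}

Since $F$ is concave, increasing and non-negative, $F(t)/t$ is non-increasing and
\begin{equation}\label{lip}
|F(t')-F(t)|\le|t'-t|\,F(t)/t\qquad(t>0,\ t'\ge0).
\end{equation}
In particular $F(t+O(1))=F(t)+o(1)$. Let $h(t)=\sqrt{t(F(t)+\log t)}$, so that $h(t)/t$ decreases to $0$ for $t\ge3$. Put
\[
S=F(L),\qquad\eta=\frac{5h(S)}S,\qquad S_-=S-2F(S)-\log S,\qquad S_+=\frac{S+3\log S}{Q(\eta)} .
\]
Then $\eps(x)=e^{-S}$ and $\eps^*(x)=e^{-F(S)}$. We have $S_\pm=S+O(S\eta\log(1/\eta))$, so \eqref{lip} gives
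\[
F(S_\pm)-F(S)\ll F(S)\,\eta\log(1/\eta).
\]
This is always $o(F(S))$. If $F(t)\ll t^\kappa$ with $\kappa<1/3$, it is $O(S^{(3\kappa-1)/2}\log S)=o(1)$. It therefore suffices to prove that $R_x(\CA\cdot\CB)\le(1+o(1))e^{-F(S_-)}$, and to find a set $\CA$ satisfying the hypothesis with $R_x(\CA^2)\ge(1+o(1))e^{-F(S_+)}$.

\smallskip
\emph{The upper bound.}
We use a probabilistic form of the Dirichlet series argument of Davenport and Erd\H os~\cite{DE}. Let $\log z=e^{S_-}$, $y=z^S$ and $\sigma=1+1/\log z$. Let $Z$ be a random integer with $\PP(Z=n)=n^{-\sigma}/\zeta(\sigma)$. Then $\PP(Z>y)\ll e^{-S}$, and by partial summation
\[
\PP(Z\notin\CA)=(1+o(1))\int_0^\infty R_{z^u}(\CA)\,e^{-u}\,du\le(1+o(1))e^{-F(S_-)}.
\]
Here the range $u<e^{-S/2}$ is negligible, and in the remaining range \eqref{lip} gives $R_{z^u}(\CA)\le(1+o(1))\exp(-F(S_-)+o(1)|\log u|)$ uniformly.

The exponents of the primes in $Z$ are independent geometric variables with ratios $p^{-\sigma}<1/p$. We can thus couple $Z$ with $N$ so that the $y$-smooth part of $Z$ divides $\nn(N_{t_y})$. Hence the probability that $\nn(N_{t_y})$ has no divisor in $\CA\cap[1,y]$ is at most $(1+o(1))e^{-F(S_-)}$. As $y\le x^{1/L^2}$, parts (a) and (c) of Lemma~\ref{lem:arith} and \eqref{model} give the same bound for the proportion of $n\le x$ with no such divisor. The proportion of $n\le x$ that have such a divisor but lie outside $\CA\cdot\CB$ is at most
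\[
\sum_{d\le y}\frac{R_{x/d}(\CB)}d\ll e^{-S}\log y=e^{-2F(S)}=o\big(e^{-F(S_-)}\big).
\]

\smallskip
\emph{The construction.}
Let $s\le t_x+1$. Applying Lemma~\ref{lem:arith}(b) to $u^{\Omega(n;s)}$, we see that there are $O(xe^{-sQ(u)})$ integers $n\le x$ with $\Omega(n;s)\le us$ if $0\le u\le1$, and with $\Omega(n;s)\ge us$ if $1\le u\le3/2$.

Let $\CA$ be obtained from $\N$ by deleting every $n$ that satisfies one of the following:
\begin{enumerate}
\item[(i)] $\Omega(n;F(t_n))=0$;
\item[(ii)] for some integer $1\le s\le\lceil t_n\rceil$, we have $\Omega(n;s)\le s$ and $sQ(\Omega(n;s)/s)\ge F(t_n)+2\log s$.
\end{enumerate}
For $\sqrt x<n\le x$ we have $F(t_n)=S+o(1)$. By Lemma~\ref{lem:arith}(a), at most $(1+o(1))xe^{-S}$ of these integers satisfy (i). In (ii) we must have $s\ge S-1$, so this condition removes $\ll xe^{-S}\sum_{s\ge S-1}s^{-2}$ of them. Thus $R_x(\CA)\le(1+o(1))\eps(x)$.

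Consider the integers $n\le x$ such that
\[
\Omega(n;F(S_+))=0\qquad\text{and}\qquad\Omega(n;s)\le s+3h(s)\quad\text{for all integers }s\in[S_+,t_x+1].
\]
The first condition holds for $(1+o(1))xe^{-F(S_+)}$ integers. Since $Q(1+u)\sim u^2/2$ as $u\to0$, the second fails for only $\ll x\sum_{s\ge S_+}e^{-4F(s)}s^{-4}=o(xe^{-F(S_+)})$ integers.

Let $n$ satisfy both conditions, and write $n=dm$ with $d\le m$ and $d\in\CA$. Then $t_d>S_+$, since otherwise $d$ would satisfy (i). Put $s=\lceil t_d\rceil$. As $d$ does not satisfy (ii), and $Q(u)\ge(1-u)^2/2$ on $[0,1]$, we have $\Omega(d;s)\ge s-2h(s)$. Therefore $\Omega(m;s)\le5h(s)\le\eta s$, and
\[
sQ(\Omega(m;s)/s)-2\log s\ge S_+Q(\eta)-2\log S_+\ge S+1\ge F(t_m).
\]
So $m$ satisfies (ii). Hence $n\notin\CA^2$, and $R_x(\CA^2)\ge(1+o(1))e^{-F(S_+)}$.\qed

\section{Proof of Theorem~\ref{thm:fast}}

Let $\CE=\N\setminus(\CA\cap\CB)$, and suppose that $n$ lies in neither $\CE$ nor $\CA\cdot\CB$. Then $1\notin\CA$ and $n\in\CA$. Building $n$ from $1$ one prime at a time, we find a factorization $n=dpm$ with $d\notin\CA$ and $dp\in\CA$. Then $m\notin\CB$, so $d,m\in\CE$. If $\sqrt x<n\le x$, one of $d,p,m$ exceeds $x^{1/6}$. Summing over that variable first, we get
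\[
R_x(\CA\cdot\CB)\ll\frac{\Sigma^2}{\log x}+\frac{1+\Sigma\log\log x}{(\log x)^a},\qquad\text{where}\quad\Sigma=\sum_{d\le x,\ d\in\CE}\frac1d .
\]
We have $\Sigma\ll\log\log x$ if $a=1$, and $\Sigma\ll1$ if $a>1$. This gives the upper bounds.

For $a=1$, take $\CA=\{n:\Omega(n)\ge2\}$. Then $\CA^2=\{n:\Omega(n)\ge4\}$, and $R_x(\CA^2)\asymp(\log\log x)^2/\log x$ by Landau's theorem. For $a>1$, take $\CA=\N\setminus\{1\}$, whose square misses every prime.\qed

\begin{thebibliography}{99}

\bibitem{Arr}
R.~Arratia, \emph{On the amount of dependence in the prime factorization of a uniform random integer}, Contemporary Combinatorics, Bolyai Soc. Math. Stud. \textbf{10} (2002), 29--91.

\bibitem{BBF}
S.~Bettin, M.~Bordignon, and A.~Fazzari, \emph{On products of sets of natural density one}, arXiv:2504.01665.

\bibitem{BKS}
S.~Bettin, D.~Koukoulopoulos, and C.~Sanna, \emph{A note on the natural density of product sets}, Bull. Lond. Math. Soc. \textbf{53} (2021), no.~5, 1407--1413.

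\bibitem{DE}
H.~Davenport and P.~Erd\H os, \emph{On sequences of positive integers}, Acta Arith. \textbf{2} (1936), 147--151.

\bibitem{Ford}
K.~Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. (2) \textbf{168} (2008), no.~2, 367--433.

\bibitem{HT}
R.~R. Hall and G.~Tenenbaum, \emph{Divisors}, Cambridge Tracts in Mathematics, 90, Cambridge University Press, 1988.

\bibitem{HHP}
N.~Hegyv\'ari, F.~Hennecart, and P.~P. Pach, \emph{On the density of sumsets and product sets}, Australas. J. Combin. \textbf{74} (2019), 1--16.

\bibitem{Kou}
D.~Koukoulopoulos, \emph{The distribution of prime numbers}, Graduate Studies in Mathematics, 203, American Mathematical Society, Providence, RI, 2019.

\bibitem{Mog}
A.~A. Mogul'ski\u{\i}, \emph{Small deviations in a space of trajectories}, Theory Probab. Appl. \textbf{19} (1974), 726--736.

\bibitem{OV}
S.~Ott and Y.~Velenik, \emph{Random walk conditioned to stay above a non-flat floor: curvature effects}, arXiv:2511.09280.

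\end{thebibliography}

\end{document}
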